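# Lifting properties of the hom-spaces of $\mathfrak CX$: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riehl proved that the hom-spaces of the rigidification $\mathfrak CX$ of any simplicial set $X$ are 3-coskeletal. We determine all subcomplexes $K\subseteq\Delta^n$ along which maps into these hom-spaces always have at least one, at most one, or exactly one extension. Every quasi-category that is not the nerve of a category is a worst case for the last two properties. In particular, a quasi-category is a nerve if and only if all hom-spaces of its rigidification are 2-coskeletal. We also determine all simplicial sets $X$ for which the hom-spaces of $\mathfrak CX$ are quasi-categories.

## 1. Introduction

Let $\mathfrak C$ be the left adjoint of the homotopy coherent nerve. A *hom-space* is a simplicial set $H=\mathfrak CX(x,y)$, where $X$ is a simplicial set and $x,y\in X_0$. A *nerve* is a simplicial set isomorphic to the nerve of a category.

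### Previous results

Using the necklace description of Dugger and Spivak [DS], Riehl [R] proved the following.

1. Every hom-space is 3-coskeletal, so horns of dimension at least 5 have unique fillers. There is an example that is not 2-coskeletal [R, §4].
2. If $X$ is a quasi-category, all $\Lambda^2_1$-horns in its hom-spaces have fillers [R, Theorem 3.1].
3. If $X$ is a nerve, its hom-spaces are 2-coskeletal [R, Theorem 6.4].
4. If $X$ and all its hom-spaces are quasi-categories, then $X$ is a nerve [R, Theorem 5.1]. The case of general $X$ is set aside in a footnote to [R, §5].

I know of no later strengthening of these statements. Hackney [H] has recently related coskeletality to the higher Segal conditions for arbitrary simplicial sets, and we use his conventions for those conditions.

### New results

Let $n\ge1$ and let $K\subseteq\Delta^n$ be a simplicial subset containing every vertex. We study the restriction map
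$$r_K\colon H_n\longrightarrow \operatorname{Hom}(K,H).$$
The assumption on vertices is harmless. The face spanned by the vertices of a nonempty subcomplex is a retract of $\Delta^n$, so existence of extensions can be tested on that face. Uniqueness fails in general when a vertex is missing, by Theorem A(1).

Identify the nondegenerate simplices of $K$ with subsets $F\subseteq[n]$, called *faces*. The *span* of $F$ is the interval $[\min F,\max F]$, and its *width* is $\max F-\min F$. Call $F\in K$ **exposed** if every face of $K$ containing $F$ has the same span as $F$. Consider the following conditions.

* **(U)** $\{0,i,n\}\in K$ for every $i\in[n]$.
* **(E1)** $\{0,n\}\in K$, and no vertex or other edge of $K$ is exposed.
* **(E2)** Each $i$ with $0<i<n$ is the middle vertex of exactly one exposed triangle. We denote it by $\theta_i=\{a_i<i<b_i\}$ and put $w_i=b_i-a_i$.
* **(E3)** If $0<i<j<n$ and $w_k<\min(w_i,w_j)$ for all $i<k<j$, then $\theta_i\cup\{j\}\in K$ or $\theta_j\cup\{i\}\in K$.
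* **(B)** $\{0,i,i+1,n\}\in K$ for $0\le i<n$, and every exposed edge or triangle contains both $0$ and $n$.

**Theorem A.** *The map $r_K$ is*

1. *injective for every hom-space if and only if* (U) *holds;*
2. *surjective for every hom-space if and only if* (E1)–(E3) *hold;*
3. *bijective for every hom-space if and only if* (B) *holds.*

The 3-coskeletality theorem is the case $K=\partial\Delta^n$, $n\ge4$, of the "if" direction of (3).

**Theorem B.** *Let $X$ be any quasi-category that is not a nerve. There is a single hom-space $H=\mathfrak CX(x,y)$ such that, for all $n$ and $K$, the map $r_K$ is injective exactly when* (U) *holds and bijective exactly when* (B) *holds.*

**Corollary.**

1. *A quasi-category $X$ is a nerve if and only if all hom-spaces of $\mathfrak CX$ are 2-coskeletal.*
2. *In every hom-space, horns of shape $\Lambda^4_0$, $\Lambda^4_4$ and $\Lambda^n_k$ with $n\ge5$ have unique fillers. If $X$ is a quasi-category that is not a nerve, every other shape $\Lambda^n_k$ with $n\ge2$, except $\Lambda^2_1$, has an unfillable instance in a hom-space of $\mathfrak CX$.*
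3. *Every hom-space is upper 3-Segal. The hom-space in Theorem B is not lower 3-Segal.*
4. *All 2-Segal maps of a hom-space are surjective. That is, $r_K$ is surjective whenever $K$ is a triangulation of the polygon with vertices $0,\dots,n$.*

The last theorem removes the hypothesis on $X$ from [R, Theorem 5.1]. In an $m$-simplex, the edges $\{i-1,i\}$ are the *spine edges*, $\{0,m\}$ is the *long edge*, and the other edges are *diagonals*. A **cell** is a nondegenerate simplex of dimension at least 2.

**Theorem C.** *For any simplicial set $X$, the following are equivalent.*

1. *All hom-spaces of $\mathfrak CX$ are quasi-categories.*
2. *All $\Lambda^2_1$-horns in these hom-spaces have unique fillers.*
3. *All these hom-spaces are nerves.*
4. *$X$ satisfies the following three conditions.*
   * **(C1)** *In every cell, all faces of dimension at least 2 and all diagonals are nondegenerate.*
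   * **(C2)** *Let $\sigma\in X_m$ and $\tau\in X_k$ be cells such that the long edge of $\tau$ is nondegenerate and equals $\sigma|\{i-1,i\}$. Then there is a unique cell in $X_{m+k-1}$ restricting to $\tau$ on $[i-1,i+k-1]$ and to $\sigma$ on $[0,i-1]\cup[i+k-1,m+k-1]$.*
   * **(C3)** *If $s_0x$ is the long edge of a nondegenerate triangle, then every nondegenerate triangle with middle vertex $x$ has exactly one degenerate spine edge.*

Theorem A(2) quantifies over all simplicial sets $X$. For quasi-categories there are further extension properties, such as the one for $\Lambda^2_1$. We do not classify those beyond the cases covered by Theorem B and the Corollary.

## 2. Necklaces

A *necklace* $T=\Delta^{m_1}\vee\dots\vee\Delta^{m_r}$ is a string of simplices of positive dimension, its *beads*, with the last vertex of each glued to the first vertex of the next. We allow $T=\Delta^0$, with no beads. Let $V_T$ be the set of vertices. Let $J_T$ be the set of *joints*, that is, the endpoints of $T$ and of its beads.

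**Theorem** ([DS, Corollaries 4.4 and 4.8]). *The $n$-simplices of $\mathfrak CX(x,y)$ are classes $[T;A_0,\dots,A_n]$, where $T$ is a necklace with a map to $X$ sending its endpoints to $x$ and $y$, and*
$$J_T\subseteq A_0\subseteq\dots\subseteq A_n\subseteq V_T .$$
*The equivalence relation is generated by $[T;A_\bullet]=[T';g(A_\bullet)]$ for endpoint-preserving maps $g\colon T\to T'$ over $X$. Faces omit a set and degeneracies repeat one. Each class has a unique representative in* normal form, *meaning that all beads are nondegenerate in $X$, $A_0=J_T$ and $A_n=V_T$.*

To compute the normal form, first pass to the subnecklace with joints $A_0$ and vertices $A_n$. Then collapse each bead onto the nondegenerate simplex of which it is a degeneracy. This gives a surjection $q$ from $A_n$ onto the vertices of the normal necklace, and the normal flag is $q(A_\bullet)$. The map $q$ depends only on $T\to X$, $A_0$ and $A_n$. Inclusions of simplicial sets preserve normal forms.

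For an edge $e$ of $H$ with normal necklace $T$, let $P_e$ be the poset of sets $A$ with $J_T\subseteq A\subseteq V_T$. The following observation also underlies Riehl's proof of 3-coskeletality.

**Lemma 2.1.** *The $n$-simplices $z$ with long edge $e$ correspond bijectively to chains $J_T=A_0\subseteq\dots\subseteq A_n=V_T$ in $P_e$. Given $e$, the set $A_i$ determines and is determined by $z|\{0,i,n\}$.*

*Proof.* Omitting inner sets from a normal form leaves a normal form, and normal forms are unique. ∎

We call $A_i$ the *position* of $i$ in $z$. The lemma shows that (U) implies injectivity of $r_K$.

**Lemma 2.2 (insertion).** *Let $z=[T;A_0,\dots,A_n]$ and $a\le l<r\le b$, and let $q$ be the surjection normalizing $[T;A_a,A_b]$. The position of $k$ in $z|[a,b]$ is $q(A_k)$. Every chain*
$$q(A_l)\subseteq E_1\subseteq\dots\subseteq E_s\subseteq q(A_r)$$
*is the image under $q$ of a chain $A_l\subseteq B_1\subseteq\dots\subseteq B_s\subseteq A_r$.*

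*Proof.* The first statement is the normalization procedure. For the second, take $B_t=A_r\cap q^{-1}(E_t)$. ∎

**Lemma 2.3 (switching).** *Let $F\in K$ be exposed, with span $I$. Suppose $z\colon\Delta^n\to H$ and $z'\colon\Delta^I\to H$ agree on the faces of $\Delta^I$ not containing $F$. Then there is a map $K\to H$ equal to $z'$ on $K\cap\Delta^I$ and to $z$ on the faces not containing $F$.*

*Proof.* These two subcomplexes cover $K$ because $F$ is exposed. The maps agree on their intersection. ∎

The horn in the next proof is modelled on [R, Lemma 5.3].

**Lemma 2.4.** *If all $\Lambda^3_1$-horns in $H$ have fillers, or all $\Lambda^3_2$-horns do, then each $\Lambda^2_1$-horn in $H$ has at most one filler.*

*Proof.* For an edge $e$ with normal necklace $T$, put $|e|=|V_T\setminus J_T|$. By normalization, any edge $e'=[T;A,B]$ has $|e'|\le|B\setminus A|$.

Let $\alpha,\beta$ fill the same $\Lambda^2_1$-horn. Let $e,e'$ be their long edges, and assume $|e|\le|e'|$.

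In the first case, fill the horn with $d_0=s_1d_0\alpha$, $d_2=\alpha$, $d_3=\beta$. The filler has long edge $e$ and normal form $[T;J_T,A,B,V_T]$. Since $e'=[T;J_T,B]$, we get $B=V_T$, and hence $\alpha=\beta$.

In the second case, use $d_0=\beta$, $d_1=\alpha$, $d_3=s_0d_2\alpha$. Now $e'=[T;A,V_T]$, so $A=J_T$ and again $\alpha=\beta$. ∎

## 3. Sufficiency of (E1)–(E3)

**Lemma 3.1.** *Assume* (E1). *Let $F\in K$ contain $i$, where $0<i<n$. There is an exposed triangle with middle vertex $i$ whose span contains that of $F$. The containment is strict if $i=\min F$ or $i=\max F$.*

*Proof.* We first find such a triangle without requiring it to be exposed. By (E1), we may enlarge $F$ so that it has at least two elements.

If $\min F<i<\max F$, take $\{\min F,i,\max F\}$. If $i=\min F$, let $b$ be maximal with $\{i,b\}\in K$. This edge is not exposed, so it lies in a triangle with a vertex outside $[i,b]$. By maximality of $b$, that vertex is less than $i$. The case $i=\max F$ is symmetric.

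A non-exposed triangle $\{a<i<b\}$ lies in a tetrahedron with a vertex outside $[a,b]$. This tetrahedron contains a triangle with middle vertex $i$ and strictly larger span. Repeat until the triangle is exposed. ∎

Assume (E1) and (E2), and write $I_i=[a_i,b_i]$. For $0<i<n$, the lemma says:

$(*)$ If $i\in F\in K$, the span of $F$ lies in $I_i$, and it is a proper subinterval if $i$ is an endpoint of $F$.

It follows that:

$(**)$ If $i<j$ satisfy the hypothesis of (E3), then $j\le b_i$ and $a_j\le i$.

Indeed, if $b_i<j$, then $k=b_i$ lies between $i$ and $j$, and $(*)$ applied to $k\in\theta_i$ gives $w_k>w_i$. The other inequality is symmetric.

**Proposition 3.2.** *If* (E1)–(E3) *hold, every map $f\colon K\to H$ extends to $\Delta^n$.*

*Proof.* Put $w_0=w_n=\infty$ and $W_m=\{i:w_i\ge m\}$. By $(*)$, the set $W_m$ contains every face of $K$ of width at least $m$ and every edge of $K$ of width at least $m-1$.

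For $m=n+1,n,\dots,2$ we construct $z_m\colon\Delta^{W_m}\to H$ agreeing with $f$ on all those faces and edges. Then $z_2$ is the required extension, since $W_2=[n]$ and every vertex lies in an edge.

Start with $z_{n+1}=f|\{0,n\}$. Suppose that $2\le m\le n$ and that
$$z_{m+1}=[T;(A_k)_{k\in W_{m+1}}]$$
has been constructed. It agrees with $f$ on the edges of width $m$. It also agrees with $f$ on the non-exposed triangles of width $m$, because these lie in wider faces. Call $i$ *new* if $w_i=m$.

*Claim.* If $i$ is new and $j$ is its successor or predecessor in $W_m$, then $j\in I_i$ and $\theta_i\cup\{j\}\in K$. If $j$ is also new, then $I_i=I_j$.

The endpoints of $I_i$ lie in $W_{m+1}$, so $j\in I_i$. If $j\in\{0,n\}$, then $j\in\theta_i$ and we are done. Otherwise (E3) applies to the pair. If it gives $\theta_j\cup\{i\}\in K$, then $I_j\subseteq I_i$ by $(*)$. Since $w_j\ge m$, these intervals are equal, and so $\theta_j\cup\{i\}=\theta_i\cup\{j\}$. Thus $\theta_i\cup\{j\}\in K$ in either case. Now $(*)$ gives $I_i\subseteq I_j$, with equality if $j$ is new. This proves the claim.

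Let $l<r$ be consecutive elements of $W_{m+1}$ with new vertices $i_1<\dots<i_s$ between them, where $s\geq1$. Put $i_0=l$ and $i_{s+1}=r$. By the claim, $I_{i_1},\dots,I_{i_s}$ are all equal to one interval $[a,b]\supseteq[l,r]$, and
$$\{a,i_t,i_{t+1},b\}\in K\qquad(0\le t\le s).$$
Let $e=f|\{a,b\}=z_{m+1}|\{a,b\}$, and let $E_t\in P_e$ be the position of $i_t$ in $f|\{a,i_t,b\}$. Lemma 2.1, applied to the displayed faces, gives $E_0\subseteq\dots\subseteq E_{s+1}$.

Either $l=a$, or $\{a,l,b\}$ is a triangle of width $m$, which is not exposed because $w_l>m$. In both cases $f$ and $z_{m+1}$ agree on $\{a,l,b\}$. So $E_0=q(A_l)$, where $q$ normalizes $[T;A_a,A_b]$. Likewise $E_{s+1}=q(A_r)$. Lemma 2.2 gives sets
$$A_l\subseteq A_{i_1}\subseteq\dots\subseteq A_{i_s}\subseteq A_r,\qquad q(A_{i_t})=E_t .$$
Doing this in every gap of $W_{m+1}$ gives an extension $z_m$ of $z_{m+1}$ with $z_m|\theta_i=f|\theta_i$ for every new $i$.

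Thus $z_m$ agrees with $f$ on all edges and triangles of width $m$. By Lemma 2.1 it agrees with $f$ on all faces of width $m$. Finally, an edge of width $m-1$ is not exposed, so it lies in a face of width at least $m$. Hence the maps agree on it too. ∎

## 4. Necessity of (E1)–(E3)

Assume that $r_K$ is surjective for every hom-space.

### Condition (E1)

Name the vertices of $\Delta^{n+1}$ as $0<\dots<n<\omega$. Put
$$A_k=[0,k]\cup\{\omega\},\qquad z=[\Delta^{n+1};A_0,\dots,A_n].$$
If $F$ has span $[a,b]$, the normal necklace $N_{a,b}$ of $z|F$ has beads
$$\{0,1\},\ \dots,\ \{a-1,a\},\ [a,b]\cup\{\omega\}.$$

Suppose $\{0,n\}\notin K$. Then $z|K$ lands in $\mathfrak C(\partial\Delta^{n+1})(0,\omega)$. Simplices of $\mathfrak C\Delta^{n+1}(0,\omega)$ are determined by their vertices, so the only possible extension is $z$. But $z$ does not lie in the smaller hom-space, since its normal necklace is $\Delta^{n+1}$. Hence $\{0,n\}\in K$.

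Suppose $F$ is an exposed vertex or edge with span $[a,b]\ne[0,n]$. Form $X$ by attaching to $\Delta^{n+1}$ a second copy $\gamma'$ of the simplex $[a,b]\cup\{\omega\}$ along its boundary. Define $z'$ like $z|[a,b]$, but with last bead $\gamma'$.

The simplices $z$ and $z'$ agree on the faces of $\Delta^{[a,b]}$ not containing $F$. Lemma 2.3 gives a map $f\colon K\to\mathfrak CX(0,\omega)$. An extension of $f$ would have the same long edge as $z$, so by Lemma 2.1 it would lie in $\mathfrak C\Delta^{n+1}(0,\omega)$. This is impossible, because the normal form of $f|F$ contains $\gamma'$. So (E1) holds.

### Test objects

Let $I,I'\subseteq[n]$ be intervals of width at least 2. Call $F\subseteq[n]$ *large* if its span contains $I$ or $I'$, and *small* otherwise. The small faces form a subcomplex $L\subseteq\Delta^n$ containing all vertices.

Name the vertices of the join $\Delta^{n+2}=\Delta^n\star\Delta^1$ as $0<\dots<n<u<\omega$, and put
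$$X=(\Delta^n\star\Delta^1)\sqcup_{L\star\Delta^1}(L\star\Delta^0),\qquad H=\mathfrak CX(0,\omega).$$
Thus $u$ is collapsed onto $\omega$ over the small faces only. The vertices of $X$ are $0,\dots,n,\omega$.

Put $A_k^0=[0,k]\cup\{\omega\}$ and $A^1_k=A^0_k\cup\{u\}$. For a nondecreasing function $\epsilon\colon F\to\{0,1\}$, define
$$z_F^\epsilon=[\Delta^{n+2};(A_k^{\epsilon(k)})_{k\in F}].$$
These simplices have three properties.

**(i)** *If $F$ is small, $z^\epsilon_F$ does not depend on $\epsilon$.*

Let $F$ have span $[a,b]$. Each $z_F^\epsilon$ is represented on the necklace $N^+_{a,b}$ obtained by adding $u$ to the last bead of $N_{a,b}$. Since $F$ is small, the map $N^+_{a,b}\to X$ factors through the collapse $u\mapsto\omega$. This collapse identifies $A_k^1$ with $A_k^0$.

**(ii)** *If $F$ is large, $\epsilon$ is nonconstant on $F$, and $z_F^\eta=z_F^\epsilon$, then $\eta=\epsilon$ on $F$.*

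The last bead of $N^+_{a,b}$ is not in $L\star\Delta^1$, so it is nondegenerate in $X$. Hence the representative of $z^\epsilon_F$ on $N^+_{a,b}$ is normal. If $\eta$ were constant, the normal form of $z_F^\eta$ would have no bead of dimension $b-a+2$. So $\eta$ is nonconstant, both representatives are normal, and their flags coincide.

**(iii)** *Let $\epsilon$ be nondecreasing and nonconstant on $[n]$. Any $n$-simplex with the same vertices and long edge as $z^\epsilon_{[n]}$ equals $z^\eta_{[n]}$ for some nondecreasing $\eta$.*

By Lemma 2.1, the simplex has the form $[\Delta^{n+2};B_0,\dots,B_n]$. Its $k$-th vertex is a path in $X$ that visits exactly the vertices $(B_k\cap[n])\cup\{\omega\}$. Hence $B_k\cap[n]=[0,k]$.

We also use the following consequence of (i).

**(iv)** *Let $\epsilon\colon[n]\to\{0,1\}$ be any function that is nondecreasing on each large face of $K$. There is a map $f^\epsilon\colon K\to H$ equal to $z^\epsilon_F$ on large faces $F$ and to $z^0_F$ on small faces $F$.*

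### Condition (E2)

By Lemma 3.1, each $i$ with $0<i<n$ is the middle vertex of some exposed triangle. Suppose there are two, $\theta\ne\theta'$. Let their spans be $I$ and $I'$, with $I$ no wider than $I'$, and use the corresponding test object.

Let $\epsilon$ and $\epsilon'$ be the indicator functions of $[i,n]$ and $[i+1,n]$. A face of $\Delta^I$ not containing $\theta$ either omits $i$ or is small. By (i), $z^\epsilon_{[n]}$ and $z_I^{\epsilon'}$ agree on such faces. Lemma 2.3 gives a map $f\colon K\to H$ that agrees with $z^\epsilon_{[n]}$ on vertices and edges and satisfies
$$f|\theta=z^{\epsilon'}_\theta,\qquad f|\theta'=z^\epsilon_{\theta'}.$$
By (iii), an extension of $f$ has the form $z^\eta_{[n]}$. By (ii), $\eta(i)=0$ and $\eta(i)=1$, a contradiction.

### Condition (E3)

Suppose $i<j$ violate (E3). Then $j\notin\theta_i$ and $i\notin\theta_j$, so $(**)$ gives $j<b_i$ and $a_j<i$. Use the test object for $I_i$ and $I_j$.

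By $(*)$, a large face of $K$ contains no $k$ with $i<k<j$, since $w_k<\min(w_i,w_j)$. Nor can a large face of $K$ contain both $i$ and $j$. If it did, its span would lie in $I_i\cap I_j$ by $(*)$, and so would equal $I_i$ or $I_j$. The face would then contain $\theta_i\cup\{j\}$ or $\theta_j\cup\{i\}$.

So the indicator function $\epsilon$ of $\{i\}\cup[j+1,n]$ is nondecreasing on every large face of $K$. By (iii), an extension of $f^\epsilon$ has the form $z^\eta_{[n]}$ with $\eta$ nondecreasing. Applying (ii) to $\theta_i$ and $\theta_j$ gives $\eta(i)=1$ and $\eta(j)=0$, a contradiction.

This proves Theorem A(2).

Finally, (B) is equivalent to the conjunction of (U) and (E1)–(E3). Clearly (B) implies (U). Under (U), no vertex is exposed and every $\{0,i,n\}$ is exposed. So (E1) and (E2) say that every exposed edge or triangle contains $0$ and $n$. In that case $w_i=n$ for $0<i<n$, and (E3) says that the tetrahedra $\{0,i,i+1,n\}$ lie in $K$. In particular, (B) implies that $r_K$ is bijective for every hom-space.

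## 5. Quasi-categories that are not nerves

We now prove Theorem B. Since quasi-categories that are not nerves exist, this also gives the remaining "only if" statements in Theorem A(1) and A(3).

We use a standard fact due to Joyal. If $\{0,N\}\subseteq S\subsetneq[N]$, then any compatible family of facets $(d_s)_{s\in S}$ in a quasi-category extends to an $N$-simplex. Indeed, if only one facet is missing, the family is an inner horn. Otherwise a missing facet meets the given ones in a family of the same kind in dimension $N-1$, and can be added by induction.

**Lemma 5.1.** *Let $X$ be a quasi-category that is not a nerve. There is a simplex $\rho$ of $X$ with vertices $0,1,\dots,u,\omega$, where $u\ge3$ and $\omega=u+1$, such that:*

1. *$d_1\rho$ factors through the collapse $u\mapsto\omega$;*
2. *if $\rho=q^*\bar\rho$ with $q$ surjective and $\bar\rho$ nondegenerate, then $q^{-1}(q(u))=\{u\}$.*

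*Proof.* Some inner horn has distinct fillers $\tau,\tau'\in X_m$, with $m\ge2$. They have the same $d_0$ and the same $d_m$. They cannot both lie in the image of $s_{m-1}$, since then $\tau=s_{m-1}d_m\tau=\tau'$. Say $\tau$ does not.

By the fact above, we can choose first $\sigma\in X_{m+1}$ and then $\rho\in X_{m+2}$ with
$$d_0\sigma=s_{m-1}d_0\tau,\qquad d_m\sigma=\tau',\qquad d_{m+1}\sigma=\tau,$$
$$d_0\rho=\sigma,\qquad d_1\rho=s_m\tau,\qquad d_{m+2}\rho=s_0\tau.$$
The first family is compatible because $d_0\tau=d_0\tau'$ and $d_m\tau=d_m\tau'$. The second is compatible because
$$d_0s_m\tau=d_0\sigma,\qquad d_0s_0\tau=d_{m+1}\sigma,\qquad d_1s_0\tau=d_{m+1}s_m\tau .$$
Put $u=m+1$. Then (1) holds.

If $q(u)=q(u+1)$, then $\sigma=d_0\rho$ lies in the image of $s_m$, and so $\tau=\tau'$. If $q(u-1)=q(u)$, then $\sigma$ lies in the image of $s_{m-1}$, and hence so does $\tau=d_{m+1}\sigma$. Both are impossible, which proves (2). ∎

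*Proof of Theorem B.* Let $x,y$ be the first and last vertices of $\rho$, and let $H=\mathfrak CX(x,y)$. For any $n\ge1$, put
$$A^0_0=\{0,\omega\},\qquad A^0_k=\{0,2,\omega\}\quad(0<k<n),\qquad A^0_n=[0,\omega]\setminus\{u\},$$
and $A_k^1=A^0_k\cup\{u\}$. For nondecreasing $\epsilon\colon F\to\{0,1\}$, put $z_F^\epsilon=[\rho;(A^{\epsilon(k)}_k)_{k\in F}]$. In this proof, call $F$ *large* if it contains $0$ and $n$, and *small* otherwise.

Property (i) of §4 holds again. If $n\notin F$, then $z_F^\epsilon$ is represented on $d_1\rho$. If $0\notin F$, it is represented on $\rho|[0,2]\vee\rho|[2,\omega]$. By Lemma 5.1(1), both necklaces map to $X$ through the collapse $u\mapsto\omega$. Hence construction (iv) is also available.

Let $e$ be the edge with normal necklace $\bar\rho$. If $F$ is large and $\epsilon$ is nonconstant, then $z^\epsilon_F$ has long edge $e$. By Lemma 5.1(2):

$(\dagger)$ The position of $k$ in such a simplex $z_F^\epsilon$ contains $q(u)$ if and only if $\epsilon(k)=1$.

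*Claim.* For every $n\ge1$ and $i\in[n]$, there are two $n$-simplices of $H$ that differ on $F=\{0,i,n\}$ and agree on every face not containing $F$.

For $0<i<n$, take $z^\epsilon_{[n]}$ for the indicator functions of $[i,n]$ and $[i+1,n]$, and apply (i) and $(\dagger)$. For $F=\{0,n\}$, take a nonconstant $\epsilon$ and the zero function. The two simplices agree on small faces. Their long edges differ: $q(A_n^0)$ omits $q(u)$, so the second normal necklace has fewer vertices than $\bar\rho$. This proves the claim.

The claim shows that injectivity of $r_K$ implies (U). Now suppose that $r_K$ is bijective, so that (U) holds. We check (B).

Suppose $F$ is an exposed edge or triangle with span $I\ne[0,n]$. The claim, applied to $\Delta^I$, gives $z,z'\colon\Delta^I\to H$ that differ on $F$ and agree on the faces not containing it. Extend $z$ to $\Delta^n$ along a retraction, and let $f$ be the map given by Lemma 2.3. Since $F$ is exposed, no face $\{0,k,n\}$ contains it, so $f$ agrees with $z$ on all these faces. By Lemma 2.1, any extension of $f$ equals $z$. This contradicts $f|F\ne z|F$.

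Suppose $\{0,i,i+1,n\}\notin K$. By (U), $0<i<n-1$. The indicator function $\epsilon$ of $\{i\}\cup[i+2,n]$ is then nondecreasing on the large faces of $K$. By $(\dagger)$, in an extension of $f^\epsilon$ the position of $i$ would contain $q(u)$ and the position of $i+1$ would not. This contradicts Lemma 2.1.

So (B) holds. The converse implications were proved in §§2–4. ∎

*Proof of the Corollary.* Whenever $K$ satisfies (U) but not (B), Theorem B gives a map from $K$ with no extension.

(1) The complex $\partial\Delta^3$ satisfies (U) but not (B). So a quasi-category that is not a nerve has a hom-space that is not 2-coskeletal. The converse is [R, Theorem 6.4].

(2) The horns $\Lambda^4_0$, $\Lambda^4_4$ and $\Lambda^n_k$ with $n\ge5$ satisfy (B). For the other shapes, take $H$ as in Theorem B.

* The horns $\Lambda^3_0,\Lambda^3_3,\Lambda^4_1,\Lambda^4_3$ satisfy (U), but each omits some $\{0,i,i+1,n\}$.
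* The horn $\Lambda^4_2$ satisfies (U), but its triangle $\{0,1,3\}$ is exposed.
* Since $\Lambda^2_1$ fails (U), some $\Lambda^2_1$-horn has two fillers. Lemma 2.4 gives unfillable horns of shapes $\Lambda^3_1$ and $\Lambda^3_2$.
* A triangle with degenerate long edge $e$ is constant, because $P_e$ is a point. Since $H$ has a nondegenerate edge, this gives unfillable horns of shapes $\Lambda^2_0$ and $\Lambda^2_2$.

(3) Upper 3-Segal means that $r_K$ is bijective for $K=d_i\Delta^n\cup d_j\Delta^n$ whenever $0<i$ and $i+1<j<n$ [H]. These complexes satisfy (B). The lower 3-Segal condition requires bijectivity for $d_0\Delta^4\cup d_2\Delta^4\cup d_4\Delta^4$, which omits $\{0,2,4\}$ and so fails (U).

(4) In a triangulated polygon, each edge other than $\{0,n\}$ is a spine edge of a triangle. Each $i$ with $0<i<n$ is the middle vertex of exactly one triangle. So (E1) and (E2) hold.

Let $i<j$ satisfy the hypothesis of (E3). By symmetry assume $w_i\le w_j$. By $(**)$, $j\le b_i$. If $j<b_i$, then $\theta_j\subseteq[i,b_i]$ because edges do not cross, and this contradicts $w_i\le w_j$. So $j=b_i$, and $\theta_i\cup\{j\}=\theta_i\in K$. ∎

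## 6. Proof of Theorem C

**Equivalence of (1), (2) and (3).** Clearly (3) implies (1), and (1) implies (2) by Lemma 2.4.

Assume (2). Given a map from the spine of $\Delta^n$ to $H$, fill the triangles $\{0,i,i+1\}$ in turn. They triangulate the polygon, so the map extends to $\Delta^n$ by part (4) of the Corollary. By (2) and induction on width, the spine determines all edges and triangles of any extension. By Lemma 2.1 it determines the extension. So $H$ satisfies the Segal condition and is a nerve.

**(3) implies (4).** We first prove:

**(C0)** Every face of dimension at least 2 of a cell is a cell.

Let $\sigma\in X_m$ be a cell. Suppose $\sigma|F$ is degenerate, where $|F|\ge3$ and $F$ has span $[a,b]$. Put $A=\{0,a,b,m\}$ and $B=F\cup\{0,m\}$. The map $q$ normalizing $[\sigma;A,B]$ identifies two consecutive elements of $F$. At least one of them, say $v$, is different from $a$ and $b$, and then $q(B\setminus\{v\})=q(B)$. The two 4-simplices
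$$[\sigma;\{0,m\},A,C,B,[m]],\qquad C=B\ \text{ or }\ C=B\setminus\{v\},$$
therefore have the same spine. They are distinct normal forms, which contradicts (3). This proves (C0).

We now set up notation that is valid whenever (C0) holds. Write an edge of a hom-space as the *word* of its beads, in path order. Degenerate edges of $X$ occurring in a word are understood to be erased. The source of a word is the word of its long edges, and its target is the word of its spine edges. A $\Lambda^2_1$-horn is a pair of words $(S,U)$ such that the target of $S$ is the source of $U$.

A triangle in a hom-space is a word with a set of *marked* vertices containing the joints. Its face $d_2$ restricts each bead to its marked vertices. Its face $d_0$ cuts each bead at the marked vertices into *segments*. By (C0), normalizing these faces only erases degenerate edges. A filler of $(S,U)$ is a triangle with $d_2=S$ and $d_0=U$.

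Call a cell with long edge $s_0x$ a *bubble at $x$*. The beads erased in $d_2$ are exactly the bubbles with no marked inner vertex. They appear unchanged in $d_0$.

*Proof of (C1).* Suppose a cell has a degenerate diagonal. By (C0) we may pass to a face and assume that the cell is a 3-simplex $\sigma$. Suppose the diagonal is $\{0,2\}$; the case $\{1,3\}$ is symmetric.

Put $\beta=\sigma|\{0,1,2\}$, $\alpha=\sigma|\{0,2,3\}$ and $g=\sigma|\{2,3\}$. The horn $(\alpha,\beta g)$ has two fillers. One is $\sigma$ with inner vertex $2$ marked. The other is the word $\beta\alpha$ with the middle vertex of $\alpha$ marked. This contradicts (2).

*Proof of (C2).* Let $g_1,\dots,g_m$ be the spine edges of $\sigma$, and consider the horn
$$(\sigma,\ g_1\cdots g_{i-1}\,\tau\,g_{i+1}\cdots g_m).$$
The second word contains no bubble, so a filler has a single bead, whose marked face is $\sigma$. Exactly one of its segments, say the $j$-th, is a cell, and that cell is $\tau$. In particular $g_j$ is nondegenerate.

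Counting the letters before $\tau$ shows that $g_i$ and $g_j$ are preceded by equally many nondegenerate spine edges. Hence $j=i$. So fillers of this horn correspond bijectively to the cells described in (C2), and there is exactly one.

*Proof of (C3).* Let $\beta$ be a triangular bubble at $x$. Let $\alpha$ be a nondegenerate triangle with middle vertex $x$ and spine edges $g,h$.

If $g$ and $h$ are both degenerate, the horn $(\alpha,\beta)$ has the two fillers $\alpha\beta$ and $\beta\alpha$, each with the middle vertex of $\alpha$ marked. They are distinct even if $\alpha=\beta$, because the markings differ.

If neither is degenerate, consider the horn $(\alpha,g\beta h)$. A filler would have a bead with marked face $\alpha$. Its two segments would be adjacent letters of $g\beta h$, both with nondegenerate long edge. There is no such pair of letters.

Both cases contradict (2), so (C3) holds.

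**(4) implies (2).** Condition (C1) includes (C0), so the notation above applies. Let $(S,U)$ be a horn with $S=\sigma_1\cdots\sigma_r$. Let $p_1,\dots,p_s$ be the nondegenerate spine edges of $S$, forming a path with vertices $x_0,\dots,x_s$. We can write uniquely
$$U=B_0\,\tau_1\,B_1\cdots\tau_s\,B_s,$$
where $\tau_t$ has long edge $p_t$ and $B_t$ is a possibly empty word of bubbles at $x_t$.

A filler consists of beads $\rho_1,\dots,\rho_r$ with marked faces $\sigma_1,\dots,\sigma_r$, together with bubbles that are erased in $d_2$. If a segment of $\rho_j$ is a cell, its long edge is nondegenerate. Indeed, that edge is either a diagonal of $\rho_j$, to which (C1) applies, or is $\sigma_j$ itself. It follows that:

* the segments over the degenerate spine edges of $S$ are those edges themselves;
* the segment over $p_t$ is $\tau_t$;
* the erased beads are the letters of $B_0,\dots,B_s$.

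For each $j$ there is exactly one marked bead $\rho_j$ with the required marked face and segments. If $\sigma_j$ is an edge $p_t$, then $\rho_j=\tau_t$. If $\sigma_j$ is a cell, use (C2) to attach, one at a time, those $\tau_t$ over its spine edges that are cells. The result is unique because, by (C1), any solution restricts to a cell at each intermediate stage.

Let $R_t$ be the set of vertices of the necklace $S$ preceded by exactly $t$ nondegenerate spine edges. It is a nonempty run of consecutive vertices over $x_t$, joined by degenerate edges. The fillers now correspond bijectively to the ways of inserting the letters of each $B_t$, in order, at the joints of $S$ lying in $R_t$. It remains to show that $R_t$ contains exactly one joint whenever $B_t$ is nonempty. In that case (C1) gives a triangular bubble at $x_t$, so (C3) applies to $x_t$.

Suppose $R_t$ contains two joints. Then some bead of $S$ lies entirely in $R_t$, so all its spine edges are degenerate. This bead is nondegenerate, so it is a cell. Its face $\{0,1,2\}$ is nondegenerate by (C1), and this contradicts (C3).

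Suppose $R_t$ contains no joint. Its first vertex $v$ is an inner vertex of a bead. Let $b$ be the last vertex of that bead. The edge $\{v-1,v\}$ is nondegenerate, and by (C1) so is the triangle $\{v-1,v,b\}$. By (C3), the edge $\{v,b\}$ is degenerate. It is not the long edge of the bead, and by (C1) it is not a diagonal. So $b=v+1$, and the joint $b$ lies in $R_t$, a contradiction.

Thus every $\Lambda^2_1$-horn has exactly one filler. ∎

**Examples.** Suppose every face of a nondegenerate simplex of $X$ is nondegenerate. Then (C1) and (C3) hold automatically, and (C2) is the 2-Segal condition of [DK]. So the hom-spaces of $\mathfrak CX$ are quasi-categories exactly when the nondegenerate simplices of $X$ form a 2-Segal semi-simplicial set.

There are also examples outside this class. The quotient $\Delta^2/\Delta^{\{0,2\}}$ satisfies (C1)–(C3), whereas $\Delta^2/\partial\Delta^2$ fails (C3).
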